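\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\gamma}
\newcommand{\f}{\phi}
\newcommand{\ol}{\overline}

\newtheorem{thm}{\sc Theorem}
\newtheorem{prop}[thm]{\sc Proposition}

\begin{document}

\title[Co-isometric weighted composition operators: a short proof]{A short proof of the dichotomy for co-isometric weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E22, 47B33}
\keywords{Weighted Hardy space, reproducing kernel, weighted composition operator, co-isometry, Schwarz--Pick lemma.}

\begin{abstract}
Mart\'{\i}n, Mas and Vukoti\'c determined the co-isometric weighted composition operators on every weighted Hardy space of the disk. They are all unitary, and non-trivial ones exist only for the kernels $(1-\ol wz)^{-\g}$. This note proves their theorem by a computation near the origin. A comparison of two Fourier coefficients gives a first-order differential equation for the kernel, and the Schwarz--Pick lemma then identifies the kernel and the composition symbol together.
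\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted composition operators}
Let $F$ be analytic in the unit disk $\D$ and let $\f\colon\D\to\D$ be analytic. These two \emph{symbols} define the \emph{weighted composition operator} (WCO)
\[
 W_{F,\f}f=F\cdot(f\circ\f).
\]
On a Hilbert space of analytic functions, the unitary operators of this form play the role of symmetries of the reproducing kernel.

\subsection{Co-isometric and unitary operators}
A bounded Hilbert space operator $T$ is \emph{co-isometric} if $TT^*=I$, and \emph{unitary} if also $T^*T=I$. Every co-isometry satisfies $T(T^*T-I)=0$, so an injective co-isometry is unitary.

\subsection{Some earlier results}
The unitary WCOs on $H^2$ were found by Bourdon and Narayan \cite{BN}. Le \cite{L} found the unitary and the co-isometric ones on the spaces $\cH_\g$ with kernel $(1-\ol wz)^{-\g}$, and on their analogues in the ball. Mart\'{\i}n, Mas and Vukoti\'c \cite{MMV} then settled the problem for all weighted Hardy spaces of the disk, and Hartz and Tornes \cite{HT} extended this to the ball with a different proof. Related recent work treats WCOs between two weighted Hardy spaces \cite{Ma} and on the polydisk \cite{DN}.

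The proofs in \cite{MMV} and \cite{HT} have a common plan. Kernels that are bounded on the diagonal are handled separately, by the maximum principle. For the other kernels one shows that $\f$ is injective, and then that it is an automorphism; in \cite{MMV} this takes radial limits, boundary uniqueness and the factorization theory of Hardy spaces. Next, the given operator is composed with itself and with rotations to produce many more co-isometries. Finally this family is used to identify the kernel. For the last two steps, \cite{HT} relies on results of Hartz \cite[Propositions 9.9 and 4.3]{H}.

\subsection{The main result}
The purpose of this note is a simpler proof of the full theorem of \cite{MMV}, stated below as Theorem~\ref{thm-main}. It says that co-isometric WCOs are unitary and that:
\begin{itemize}
\item on $\cH_\g$, each disk automorphism is the composition symbol of such an operator, with an explicit weight, and there are no others;
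\item on any other weighted Hardy space, they are just the compositions with rotations, multiplied by unimodular constants.
\end{itemize}
The proof needs none of the four steps listed above. It works with the one given operator and differentiates one identity near the origin. Boundary behavior plays no part, and the fact that $\f$ is an automorphism comes out at the end, as the case of equality in the following classical result \cite[Chapter I, Lemma 1.2]{G}.

\medskip
\noindent\textsc{Schwarz--Pick lemma.} \emph{If $\f\colon\D\to\D$ is analytic, then $|\f'(0)|\le 1-|\f(0)|^2$, with equality if and only if $\f$ is an automorphism of $\D$.}

\subsection{Some remarks}
Several ingredients are known. Proposition~\ref{prop-eq} is the diagonal form of the usual kernel criterion for co-isometries, used in \cite{L,MMV} and stated in \cite[Lemma 2.1]{HT}. Removing the weight by applying $\partial\ol\partial\log$ is the transformation rule for the curvature of a kernel, familiar from Cowen--Douglas theory and the study of homogeneous operators \cite{CD,Mi}. The Schwarz lemma is applied to the case $\f(0)=0$ in \cite[Lemma 3.2]{HT}. Equation \eqref{eq-ode} with $c=1$ is equivalent to the recurrence for the kernel coefficients reached in \cite{MMV}, and Bourdon and Shang \cite{BS} also use a differential equation for the kernel in the parallel problem for Hermitian WCOs.

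The contribution here is the derivation of \eqref{eq-ode} from a single operator, with no prior knowledge of $\f$, and the use of the Schwarz--Pick lemma to finish from there.

\section{A review of weighted Hardy spaces}

\subsection{The spaces $\cH_\g$}
For $\g>0$, the Hilbert space of analytic functions in $\D$ with reproducing kernel $K_w(z)=(1-\ol wz)^{-\g}$ is denoted by $\cH_\g$. The values $\g=1$ and $\g=2$ give the Hardy space and the Bergman space.

\subsection{General weighted Hardy spaces}
As in \cite{MMV}, a \emph{weighted Hardy space} is a Hilbert space $\cH$ of analytic functions in $\D$ with three properties:
\begin{itemize}
\item[(A1)] for each $w\in\D$ there is $K_w\in\cH$ with $f(w)=\langle f,K_w\rangle$ for all $f\in\cH$;
\item[(A2)] $K_w(0)=1$ for all $w\in\D$;
\item[(A3)] $1,z,z^2,\dots$ is an orthogonal basis of $\cH$.
\end{itemize}

\subsection{Consequences of the axioms}
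Expanding $K_w$ in the basis from (A3) gives
\[
 K_w(z)=k(\ol wz),\qquad\text{where}\quad k(t)=\sum_{n=0}^\infty\frac{t^n}{\|z^n\|^2},\quad t\in\D.
\]
Thus $k$ is analytic in $\D$ and positive on $[0,1)$, and $k(0)=1$ by (A2). Put
\[
 \g=k'(0)>0,\qquad h=k'/k.
\]
Then $h$ is analytic near $[0,1)$, real on that interval, and $h(0)=\g$. Since a space is determined by its kernel, $\cH=\cH_\g$ exactly when $k(t)=(1-t)^{-\g}$.

\section{Characterization of co-isometric WCOs}

\subsection{Statement of the main theorem}

\begin{thm}[Mart\'{\i}n, Mas and Vukoti\'c]\label{thm-main}
Let $W_{F,\f}$ be a bounded WCO on a weighted Hardy space $\cH$. Then $W_{F,\f}$ is co-isometric if and only if it is unitary. These properties hold if and only if the symbols are as follows.
\begin{itemize}
\item[(a)] If $\cH=\cH_\g$ for some $\g>0$: the map $\f$ is an automorphism of $\D$ and
\[
 F=\mu\,(\f')^{\g/2}=\nu\,\frac{K_a}{\|K_a\|},
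\]
where $a=\f^{-1}(0)$ and $\mu,\nu$ are unimodular constants.
\item[(b)] If $\cH$ is none of the spaces $\cH_\g$: the map $\f$ is a rotation and $F$ is a unimodular constant.
\end{itemize}
\end{thm}

Here $(\f')^{\g/2}$ is any analytic branch. We first express co-isometry as an equation for the symbols, and then solve that equation.

\subsection{An equation for the symbols}

\begin{prop}\label{prop-eq}
Let $F$ be analytic in $\D$ and let $\f\colon\D\to\D$ be analytic. Then $W_{F,\f}$ is a bounded co-isometric operator on $\cH$ if and only if
\begin{equation}\label{eq-diag}
 |F(z)|^2\,k(|\f(z)|^2)=k(|z|^2),\qquad z\in\D.
\end{equation}
\end{prop}

\begin{proof}
Write $L_z=\ol{F(z)}K_{\f(z)}$, so that $\langle f,L_z\rangle=F(z)f(\f(z))$ for $f\in\cH$. Equation \eqref{eq-diag} says that $\|L_z\|=\|K_z\|$. If $W_{F,\f}$ is bounded, then $W_{F,\f}^*K_z=L_z$, so co-isometry implies \eqref{eq-diag}.

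Conversely, assume \eqref{eq-diag}. The function
\[
 \langle L_w,L_z\rangle-\langle K_w,K_z\rangle=F(z)\ol{F(w)}\,k\bigl(\ol{\f(w)}\f(z)\bigr)-k(\ol wz)
\]
is analytic in $(z,\ol w)$ and vanishes for $w=z$. Applying $\partial_z^m\partial_{\ol z}^n$ to this diagonal restriction at the origin shows that all its Taylor coefficients vanish, so it is identically zero. As the kernels span a dense subspace, $K_z\mapsto L_z$ extends to a linear isometry $V$ of $\cH$. Since $(V^*f)(z)=\langle f,L_z\rangle$, we have $W_{F,\f}=V^*$.
\end{proof}

\subsection{Solving the equation}

\begin{thm}\label{thm-key}
If \eqref{eq-diag} holds, then $\f$ is an automorphism of $\D$. If moreover $\f(0)\ne0$, then $k(t)=(1-t)^{-\g}$.
\end{thm}

\begin{proof}
By \eqref{eq-diag}, $F$ has no zeros. Take logarithms in \eqref{eq-diag} and apply $\partial/\partial z$:
\begin{equation}\label{eq-first}
 \frac{F'(z)}{F(z)}+\f'(z)\,\ol{\f(z)}\,h(|\f(z)|^2)=\ol z\,h(|z|^2).
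\end{equation}
Now apply $\partial/\partial\ol z$ and set $z=0$. With $s=|\f(0)|^2$, the result is
\begin{equation}\label{eq-second}
 |\f'(0)|^2\,\bigl(h(s)+s\,h'(s)\bigr)=\g.
\end{equation}
In particular $\f'(0)\neq0$. If $s=0$, then $|\f'(0)|=1$ and $\f$ is an automorphism by the Schwarz--Pick lemma. Assume from now on that $s>0$.

The functions
\[
 p=\frac{\f}{\f'}=\sum_{n\ge0}p_nz^n,\qquad q=p\,\frac{F'}{F}=\sum_{n\ge0}q_nz^n
\]
are analytic near the origin, and $p_0\ne0$. Multiplying \eqref{eq-first} by $p(z)$ gives
\begin{equation}\label{eq-real}
 \ol z\,p(z)\,h(|z|^2)-q(z)=|\f(z)|^2\,h(|\f(z)|^2),
\end{equation}
whose right-hand side is \emph{real}. Hence, on each small circle $z=re^{i\theta}$, the Fourier coefficients of $e^{-i\theta}$ and $e^{i\theta}$ on the left are complex conjugates. These coefficients are
\[
 p_0\,r\,h(r^2)\qquad\text{and}\qquad p_2\,r^3h(r^2)-q_1r.
\]
Therefore $(\ol{p_0}-p_2t)\,h(t)=-q_1$ for all small $t>0$. In other words, with $c=p_2/\ol{p_0}$, the function $(1-ct)h(t)$ is constant for small $t>0$. Letting $t\to0$ shows that the constant is $\g$, and $c$ is real because $h$ is. By the identity theorem,
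\begin{equation}\label{eq-ode}
 (1-ct)\,k'(t)=\g\,k(t),\qquad t\in\D.
\end{equation}

Since $k>0$ on $[0,1)$, the factor $1-ct$ cannot vanish there, so $c\le1$. Substituting $h(t)=\g/(1-ct)$ into \eqref{eq-second} gives $|\f'(0)|^2\,\g/(1-cs)^2=\g$, whence
\[
 |\f'(0)|=1-cs\ \ge\ 1-s=1-|\f(0)|^2.
\]
By the Schwarz--Pick lemma, equality holds and $\f$ is an automorphism. As $s>0$, equality also forces $c=1$. Then \eqref{eq-ode} and $k(0)=1$ give $k(t)=(1-t)^{-\g}$.
\end{proof}

\subsection{Proof of the main theorem}
Unitary operators are co-isometric. If $W_{F,\f}$ is co-isometric, then \eqref{eq-diag} holds, so $F$ has no zeros and, by Theorem~\ref{thm-key}, $\f$ is an automorphism. Hence $W_{F,\f}$ is injective, and therefore unitary. By Proposition~\ref{prop-eq}, it remains to list the solutions of \eqref{eq-diag}.

(a) Let $\cH=\cH_\g$. By Theorem~\ref{thm-key}, only automorphisms $\f(z)=\lambda(a-z)/(1-\ol az)$, with $|\lambda|=1$ and $a\in\D$, can occur. Every such map satisfies
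\[
 \frac{1-|\f(z)|^2}{1-|z|^2}=|\f'(z)|=\frac{1-|a|^2}{|1-\ol az|^2},
\]
so for it \eqref{eq-diag} is equivalent to
\[
 |F|=|\f'|^{\g/2}=\frac{|K_a|}{\|K_a\|}.
\]
Zero-free analytic functions in $\D$ have the same modulus exactly when their quotient is a unimodular constant. This proves (a).

(b) Let $\cH$ be none of the spaces $\cH_\g$. By Theorem~\ref{thm-key}, only automorphisms fixing the origin, that is, rotations, can occur. For a rotation, \eqref{eq-diag} is equivalent to $|F|\equiv1$, which means that $F$ is a unimodular constant. This proves (b). \qed

\section{Final remarks}
Equation \eqref{eq-real} has a geometric meaning, although the proof does not use it. The field $ip(z)\,\partial_z$ is the pull-back under $\f$ of the generator of the rotations. The right-hand side of \eqref{eq-real} is, up to normalization, its Killing potential for the metric $\partial\ol\partial\log k(|z|^2)$; see \cite[Section 5]{DM} for this standard notion. When $\f(0)\neq0$, this field moves the origin. That one infinitesimal symmetry replaces the families of automorphisms constructed in \cite{MMV,HT}.

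The proof of Theorem~\ref{thm-key} uses only that $k$ is analytic in $\D$ and positive on $[0,1)$, with $k(0)=1$ and $k'(0)>0$. The signs of the higher coefficients are irrelevant. Among the solutions of \eqref{eq-ode} are $e^{\g t}$ and $(1-ct)^{-\g/c}$ with $0<c<1$, which also define weighted Hardy spaces. The Schwarz--Pick lemma is what rules them out.

The argument starts from the formula for $W_{F,\f}^*$ on kernels, so it does not address the problem, raised in \cite{MMV}, of describing the isometric WCOs on these spaces.

\end{document}
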